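\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newtheorem{prp}{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title{Loops of line bundles and Special K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The periods of an algebraic completely integrable system determine a Special K\"ahler metric on its base \cite{DF}. For the moduli space ${\mathcal M}$ of Higgs bundles on a compact Riemann surface $\Sigma$ of genus $g>1$, a point of the base is a spectral curve $S\subset T^*\Sigma$. Over the smooth curves, Baraglia and Huang \cite{BH} found the K\"ahler potential
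$$K=\Imag\frac14\int_S\theta\wedge\bar\theta,$$
with $\theta$ the tautological 1-form of $T^*\Sigma$. Hitchin \cite{H} extended this to the subsystems over the loci ${\mathcal B}_d$ of curves with ordinary singularities of a fixed type $d$, whose fibres are the Jacobians of the normalizations. In rank two these subsystems have since been studied in \cite{HHL} and \cite{HWX}. We give here a shorter proof of Hitchin's formula, in every rank.

The argument of \cite{H} describes tangent spaces by hypercohomology, matches them with 1-forms on $S$ through an identity between symmetric functions, and then checks orders of vanishing at each singular point. We compute a period directly instead. A cycle on the normalization defines a loop of line bundles, and we can arrange that nothing moves near the branch points. The direct image is then a loop of Higgs bundles with a fixed Higgs field, and the period is the integral of the trace of a diagonal matrix. The singularities of $S$ play no part, so the formula holds for any family of constant geometric genus (Proposition \ref{potential}), with smooth curves as a special case.

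The proof is complete at the end of Section \ref{periods}. In Section \ref{singular} we also construct the subsystems, since there is a point to correct. The dimension given for ${\mathcal B}_d$ in \cite{H} is right for nodes but can be too large when there is a triple point. The integrable system then lies over a larger base, and $K$ is a potential both there and for the induced metric on ${\mathcal B}_d$.

\section{Integrable systems}
\subsection{The metric on the base}\label{base}
Let $Y\rightarrow B$ be a proper holomorphic submersion whose fibres are curves or complex tori, and let $\mu$ be a holomorphic 1-form on $Y$. A holomorphic 1-form on such a fibre is closed, so $d\mu$ restricts to zero on it. If $\tilde u$ is a lift of $u\in T_bB$ along $Y_b$, it follows that
$$\dot\mu_u=(i_{\tilde u}d\mu)\vert_{Y_b}$$
does not depend on the lift. Using local holomorphic lifts, we see that it is a holomorphic 1-form, complex linear in $u$. For a continuously varying 1-cycle $\gamma$ in the fibres, Cartan's formula gives
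\begin{equation}
\partial_u\int_\gamma\mu=\int_\gamma\dot\mu_u.
\label{cartan}
\end{equation}
In particular the periods of $\mu$ are holomorphic functions.

Now let the fibres be tori of dimension $N$, principally polarized by the class of a closed 2-form $\Omega$ on $Y$. Define a 2-form on $B$ by
\begin{equation}
\omega_B(u,v)=\frac{1}{(N-1)!}\int_{Y_b}\Real\dot\mu_u\wedge\Real\dot\mu_v\wedge\Omega^{N-1}.
\label{def}
\end{equation}
When $d\mu$ is symplectic, $Y\rightarrow B$ is an integrable system, and (\ref{def}) is by definition the K\"ahler form of its Special K\"ahler metric \cite{DF},\cite{H}. Choose locally a basis of $H_1(Y_b,\Z)$ which is symplectic for $[\Omega]$, and let $z_j,w_j$ be the periods of $\mu$. Then by (\ref{cartan})
\begin{equation}
\omega_B=\sum_{j=1}^N d\Real z_j\wedge d\Real w_j.
\label{darboux}
\end{equation}
We use the signs of \cite{BH}: the metric is $\omega_B(Iu,v)$, where $I$ is the complex structure, and a potential satisfies $\omega_B=i\partial\bar\partial K$. With these signs $K$ will be negative.

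\subsection{Higgs bundles}\label{higgs}
Let ${\mathcal M}$ be the moduli space of stable pairs $(V,\Phi)$, where $V$ has rank $n$ and a fixed degree and $\Phi\in H^0(\Sigma,\End V\otimes K_\Sigma)$. A tangent vector is represented by a variation $(\dot A,\dot\Phi)$ of the $\bar\partial$-operator and the Higgs field. The holomorphic symplectic form is $\omega^c=d\mu$, where
\begin{equation}
\mu(\dot A,\dot\Phi)=\frac{1}{2\pi i}\int_\Sigma\tr(\Phi\wedge\dot A).
\label{mu}
\end{equation}
The factor $1/2\pi i$ normalizes Serre duality to be the residue pairing. A different constant would only rescale the metric on the base.

The K\"ahler class $[\Omega]$ is that of the determinant line bundle. Thus on a family ${\mathcal V}\rightarrow T\times\Sigma$ with $c_1({\mathcal V}\vert_{T\times\{p\}})=0$, it pulls back to $-c_1(\det R\Gamma(\Sigma,{\mathcal V}))$.

The coefficients of $\det(x-\Phi)=x^n+a_1x^{n-1}+\cdots+a_n$ give a map from ${\mathcal M}$ to ${\mathcal B}=\bigoplus_{i=1}^nH^0(\Sigma,K_\Sigma^i)$, and the zero set of this polynomial in $T^*\Sigma$ is the spectral curve $S$. Its arithmetic genus is $p_a=n^2(g-1)+1=\dim{\mathcal B}$.

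\subsection{Spectral curves}\label{curves}
Let $B\subset{\mathcal B}$ be a locally closed complex submanifold consisting of reduced irreducible curves of the same geometric genus $N$. (For reducible curves see Section \ref{reducible}.) By Teissier's theorem, a flat family of reduced irreducible compact curves of constant geometric genus over a manifold has a simultaneous normalization (\cite{T}, see also \cite[\S1.1]{DS}). So there is a smooth family ${\mathcal C}\rightarrow B$ with a holomorphic map to $T^*\Sigma$ which restricts on each fibre to the normalization $f:C\rightarrow S$. We write $\pi:C\rightarrow\Sigma$ for the $n$-fold covering, and keep the name $\theta$ for the pull-back of the tautological form.

Section \ref{base} applies to $({\mathcal C},\theta)$ and gives holomorphic 1-forms $\dot\theta_u$ on $C$. Over a small generic disc in $\Sigma$ with coordinate $\zeta$, the polynomial has distinct roots $\lambda_k$, and on the $k$th sheet $\theta=\lambda_k\,d\zeta$ and $\dot\theta_u=(\partial_u\lambda_k)\,d\zeta$. Distinct roots are local coordinates on the space of monic polynomials, so
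\begin{equation}
\dot\theta_u=0\quad\Longleftrightarrow\quad\partial_ua_1=\cdots=\partial_ua_n=0.
\label{inj}
\end{equation}

A line bundle $L$ on $C$ gives a Higgs bundle $V=\pi_*L$, with $\Phi$ the direct image of multiplication by $x$ \cite{BNR}. It is stable, because an invariant subbundle would factorize the characteristic polynomial. Choose the degree $e$ of $L$ so that $\chi(L)=\chi(V)$, and let $M\rightarrow B$ be the family of tori $\Pic^e(C)$. The direct image is a holomorphic map $M\rightarrow{\mathcal M}$, by which we pull back $\mu$ and $\Omega$. It is injective, since $(V,\Phi)$ determines the sheaf $f_*L$, and $L$ is $f^*f_*L$ modulo torsion.

The polarization is found as in \cite{H}. Let ${\mathcal L}$ be a Poincar\'e bundle on $\Pic^e(C)\times C$, trivial over one point of $C$. Then $c_1({\mathcal L})$ vanishes over every point of $C$, so $\pi_*{\mathcal L}$ satisfies the condition in Section \ref{higgs}. Moreover $R\Gamma(\Sigma,\pi_*{\mathcal L})=R\Gamma(C,{\mathcal L})$, and the determinant of the latter has class $-\Theta$, where $\Theta$ is the theta class \cite[Ch.~VIII, \S2]{ACGH}. Hence $[\Omega]=\Theta$ on each fibre, and Section \ref{base} applies to $(M,\mu)$ as well.

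\section{Two sets of periods}\label{periods}
\subsection{Loops of line bundles}
Take $\gamma\in H_1(C,\Z)$ and a real closed 1-form $\eta$ Poincar\'e dual to it, so that $\int_C\sigma\wedge\eta=\int_\gamma\sigma$ for all closed 1-forms $\sigma$. Let $D\subset\Sigma$ be a union of small discs around the branch points of $\pi$. Since $\pi^{-1}(D)$ is a union of discs with disjoint closures, we may subtract an exact form and assume that $\eta=0$ on $\pi^{-1}(D)$.

Fix $L\in\Pic^e(C)$ and let $L_t$ be the same smooth bundle with the operator
$$\bar\partial_L+2\pi it\,\eta^{0,1},\qquad 0\le t\le1.$$
The function $\exp(2\pi i\int\eta)$ is single-valued and identifies $L_1$ with $L_0$, so this is a closed loop $\hat\gamma$ in $\Pic^e(C)$. This is the classical description of the lattice of the Jacobian: $\gamma\mapsto\hat\gamma$ is a natural isomorphism $H_1(C,\Z)\cong H_1(\Pic^e(C),\Z)$ which takes the intersection form to $\Theta$.

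Consider the direct images. Over $D$ they do not depend on $t$. Over a small disc free of branch points, $\pi_*L_t$ is the direct sum of the restrictions of $L_t$ to the $n$ sheets. So the $\pi_*L_t$ all have the same underlying smooth bundle and the same Higgs field, and only the $\bar\partial$-operator varies. Its derivative $\dot A$ is zero on $D$, and away from the branch points
$$\Phi=\diag(\theta_1,\dots,\theta_n),\qquad\dot A=2\pi i\diag(\eta_1^{0,1},\dots,\eta_n^{0,1}),$$
where the subscript denotes restriction to a sheet. Since $\theta$ has type $(1,0)$, formula (\ref{mu}) gives
$$\mu(\dot A,0)=\int_\Sigma\sum_{k=1}^n\theta_k\wedge\eta_k=\int_C\theta\wedge\eta=\int_\gamma\theta.$$
Integrating over $0\le t\le1$, we have proved:

\begin{prp}\label{same}
For every $\gamma\in H_1(C,\Z)$,
$$\int_{\hat\gamma}\mu=\int_\gamma\theta.$$
\end{prp}

\begin{rmk}
For smooth $S$ this is known in another form: the Abel--Jacobi map pulls $\mu$ back to $\theta$. See \cite{BB}, and for the relation between the two forms on cameral covers \cite{HHP},\cite{CZ}. The loops $\hat\gamma$ are the abelian case of Goldman's twist flows \cite{G}. What we use here is that they can be made stationary near the branch points, so that only the covering $\pi$ and the form $\theta$ enter the calculation.
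\end{rmk}

\subsection{The K\"ahler potential}
Choose locally over $B$ a symplectic basis $\gamma_j,\delta_j$ of $H_1(C,\Z)$. Then $\hat\gamma_j,\hat\delta_j$ is a symplectic basis for $[\Omega]=\Theta$, and by Proposition \ref{same} the functions in (\ref{darboux}) are
$$z_j=\int_{\gamma_j}\theta,\qquad w_j=\int_{\delta_j}\theta.$$
We now apply Riemann's bilinear relation
$$\int_C\sigma\wedge\tau=\sum_j\left(\int_{\gamma_j}\sigma\int_{\delta_j}\tau-\int_{\delta_j}\sigma\int_{\gamma_j}\tau\right)$$
for closed 1-forms. Together with (\ref{cartan}), it gives $\sum_j(dz_j\wedge dw_j)(u,v)=\int_C\dot\theta_u\wedge\dot\theta_v$, which is zero because both forms have type $(1,0)$. So (\ref{darboux}) has only its $(1,1)$ part:
$$\omega_B=\frac14\sum_j(dz_j\wedge d\bar w_j-dw_j\wedge d\bar z_j)=i\partial\bar\partial K,\qquad K=\frac{1}{4i}\sum_j(z_j\bar w_j-w_j\bar z_j).$$
By the bilinear relation again, $4iK=\int_C\theta\wedge\bar\theta$. This is also the integral over $S$, since $f$ is an isomorphism outside a finite set.

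In the same way $\omega_B(u,v)=\int_C\Real\dot\theta_u\wedge\Real\dot\theta_v$, and so
$$\omega_B(Iu,u)=\frac i2\int_C\dot\theta_u\wedge\overline{\dot\theta_u},$$
which is positive for $u\ne0$ by (\ref{inj}).

Finally, $\dot\mu_u$ has the same periods as $\dot\theta_u$. Hence $u\mapsto\dot\mu_u$ embeds $T_bB$ in the space of holomorphic 1-forms on the torus $M_b$, which is its cotangent space at any point. This map is the pairing between base and fibre given by $\omega^c$, and $\omega^c$ vanishes on the fibres. So $\omega^c$ is nondegenerate on $M$ exactly when $\dim B=N$. We obtain:

\begin{prp}\label{potential}
Let $B\subset{\mathcal B}$ be a complex submanifold of reduced irreducible spectral curves of constant geometric genus $N$. Then $\omega_B$ is a K\"ahler form with potential
$$K=\Imag\frac14\int_S\theta\wedge\bar\theta.$$
The family $M\rightarrow B$ of Jacobians of the normalizations is an integrable subsystem of ${\mathcal M}$ if and only if $\dim B=N$, and then $K$ is a potential for its Special K\"ahler metric.
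\end{prp}

A singular point is {\it ordinary} if it has multiplicity $m$ and $m$ distinct tangents. Let ${\mathcal B}_d$ be the locus of irreducible curves whose singularities are ordinary, with a given list $d=(m_1,\dots,m_k)$ of multiplicities. These curves all have geometric genus $N=p_a-\sum m_j(m_j-1)/2$. Taking $B$ to be the smooth part of ${\mathcal B}_d$ gives the formula of \cite[Proposition 2]{H}, and taking the empty list gives that of \cite{BH}.

\section{Singular curves}\label{singular}
We now show that each $S\in{\mathcal B}_d$ lies in a base of the full dimension $N$. The branches of $S$ are smooth, so $f:C\rightarrow T^*\Sigma$ is an immersion. Contraction with $d\theta$ therefore identifies its normal bundle with $K_C$, and takes the normal field of a deformation $u$ to $\dot\theta_u$.

We deform the map rather than the equation, as is usual for curves of fixed genus \cite{DS}. Recall Horikawa's theorem \cite{Ho}. If $\pi$ is a generically immersive map of compact complex manifolds and $H^1(\coker d\pi)=0$, then $\pi$ has a family of deformations, with fixed target, over a manifold $H$ with tangent space $H^0(\coker d\pi)$, and every small deformation is induced from this family. For our covering $\pi:C\rightarrow\Sigma$ the cokernel is a torsion sheaf whose length is the degree $r$ of the ramification divisor $R$. So the theorem applies and $\dim H=r$.

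The spaces $H^0(C,K_C)$ form a vector bundle $E\rightarrow H$, whose total space has dimension $r+N$. A lift of $\pi$ to $T^*\Sigma$ is a section of $\pi^*K_\Sigma=K_C(-R)$, that is, a 1-form vanishing on $R$. The spaces $H^0(R,K_C\vert_R)$ form a bundle of rank $r$, so the lifts are a subspace $Z\subset E$ cut out locally by $r$ equations. Thus $\dim_fZ\ge N$.

On the other hand, a Zariski tangent vector $u\in T_fZ$ gives a normal field along $f$, and hence a form $\dot\theta_u\in H^0(C,K_C)$. Suppose that $\dot\theta_u=0$. The component of $u$ along $H$ is the image of the normal field in $\coker d\pi$, so it vanishes. Then $u$ lies in the fibre $H^0(C,K_C)$ of $E$, where $\dot\theta_u=u$, so $u=0$. It follows that $\dim T_fZ\le N$, and $Z$ is smooth of dimension $N$ at $f$.

The maps near $f$ still have generically distinct sheets, so each is the normalization of a reduced irreducible spectral curve. By (\ref{inj}) and the injectivity of $u\mapsto\dot\theta_u$, the map $Z\rightarrow{\mathcal B}$ is an immersion at $f$. Let $B$ be the image of a small neighbourhood of $f$.

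By Teissier's theorem, a holomorphic arc in ${\mathcal B}_d$ through $S$ comes from a deformation of $f$. This is induced from $Z$, so the arc lies in $B$ near $S$. The curve selection lemma then gives ${\mathcal B}_d\subset B$ near $S$. If $S$ has only nodes, the reverse inclusion holds too, because a small deformation of an immersion with transverse double points is an immersion with the same number of transverse double points. With Proposition \ref{potential} this gives:

\begin{prp}\label{exist}
Each $S\in{\mathcal B}_d$ lies in the $N$-dimensional base $B$ of an integrable subsystem whose fibres are the Jacobians of the normalizations. Near $S$ we have ${\mathcal B}_d\subset B$, with equality if $\dim_S{\mathcal B}_d=N$, and in particular if all the singularities are nodes. The function $K$ is a potential for the Special K\"ahler metric on $B$ and for its restriction to the smooth part of ${\mathcal B}_d$.
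\end{prp}

\section{Further features}
\subsection{A triple point}
The inclusion ${\mathcal B}_d\subset B$ can be strict. Take $n=3$, $g\ge3$ and $d=(3)$, so that $N=p_a-3$. The curve has a triple point at the origin of the fibre over $p\in\Sigma$ exactly when $a_i\in H^0(\Sigma,K_\Sigma^i(-ip))$ for $i=1,2,3$. By Riemann--Roch these are $1+2+3=6$ independent conditions.

The bundle $K_\Sigma^3(-3p)$ has degree at least $2g$ and so has no base points. For generic $a_i$ the triple point is therefore ordinary, and by Bertini's theorem it is the only singularity. Such a curve is irreducible. Otherwise it would split into curves of degrees $1$ and $2$ over $\Sigma$ with intersection number $4g-4$, of which the triple point accounts for only $2$.

Translation by a holomorphic 1-form moves the triple point anywhere in its fibre, so its position contributes two parameters and
$$\dim{\mathcal B}_d=p_a-6+2=N-1.$$
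The family of Jacobians over ${\mathcal B}_d$ has odd dimension and cannot be symplectic. The dimension $N$ stated in \cite[\S4.1]{H} is here that of $B$, along which the triple point may separate into three nodes.

\subsection{Reducible curves}\label{reducible}
If $S$ is reduced but reducible, then $C$ is disconnected and $\pi_*L$ is a direct sum of stable Higgs bundles, one for each component. When the slopes agree this is a polystable point of the moduli space. The form $\mu$, the determinant class and the function $K$ are all additive over the summands. Applying Propositions \ref{potential} and \ref{exist} to each component therefore gives the same potential for the product of the resulting systems, with $N$ the sum of the genera.

\end{document}
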